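\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathscr A}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Parabolic reverse Faber-Krahn inequalities]
{Parabolic reverse Faber-Krahn inequalities\\ for domains with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reverse Faber-Krahn inequalities of \textsc{Payne \& Weinberger} and
\textsc{Hersch} for mixed problems are the large-time limits of inequalities that hold at every
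time. Let a planar domain carry a Dirichlet condition, or a Robin condition of either sign, on one
boundary component, and let the rest of its boundary be insulated. If the area and the length of that
component are prescribed, then the concentric annulus is the unique minimizer of the heat content
at each time $t>0$. For absorbing boundaries, this means that the lifetime of Brownian motion is
stochastically shortest in the annulus. We also obtain an all-time version of \textsc{P\'olya}'s
inequalities in every dimension, and comparisons with spherical shells. The proofs rest on an exact
formula for the difference of two heat contents, whose terms are controlled by the finite
propagation speed of waves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain, and let $\Gamma$ be a nonempty union
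of connected components of $\pa\Om$. For $0\ne h\in\R\cup\{+\infty\}$, consider the problem
\begin{equation}\tag{$\mathcal H$}\label{eq:heat}
\left\{\begin{aligned}
 u_t&=\Delta u &&\text{in }\Om\times(0,\infty),\\
 \frac{\pa u}{\pa\nu}+hu&=0 &&\text{on }\Gamma\times(0,\infty),\\
 \frac{\pa u}{\pa\nu}&=0 &&\text{on }(\pa\Om\setminus\Gamma)\times(0,\infty),\\
 u(\cdot,0)&=1 &&\text{in }\Om.
\end{aligned}\right.
\end{equation}
Here $\nu$ is the exterior normal. The value $h=+\infty$ stands for the Dirichlet condition, and
then $1/h:=0$. We write $|\cdot|$ for both volume and surface measure, and
$\A_{r,R}:=B_R\setminus\overline{B_r}$ for a concentric annulus or spherical shell.

Let $H$ be the self-adjoint operator in $L^2(\Om)$ generated by the form
\[
 \mathcal E(v,v)=\int_\Om|\nabla v|^2+h\int_\Gamma v^2,\qquad v\in H^1(\Om).
\]
If $h=+\infty$, the boundary term is replaced by the constraint $v|_\Gamma=0$. The \emph{heat
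content} of $\Om$ is
\[
 Q_\Om(t):=\int_\Om u(z,t)\dd z=\langle e^{-tH}1,1\rangle=\int e^{-t\la}\dd\mu(\la),
\]
where $\mu$ is the spectral measure of the constant function $1$. The first eigenvalue
$\la_1(\Om)$ of $H$ has a positive eigenfunction. Hence it is an atom of $\mu$, and
\begin{equation}\label{eq:limit}
 \la_1(\Om)=-\lim_{t\to\infty}t^{-1}\log Q_\Om(t).
\end{equation}
For $h>0$, the integral $\int_0^\infty Q_\Om\dd t$ is the torsional rigidity, and
$Q_\Om(t)/|\Om|=\mathbb P(T_\Om>t)$. Here $T_\Om$ is the lifetime of the Brownian motion associated
with \eqref{eq:heat} and started from a uniformly distributed point.

Let $N=2$ and let $\Gamma$ be a single component of $\pa\Om$. Define $R>r\ge0$ by
\begin{equation}\label{eq:constraints}
 |\A_{r,R}|=|\Om|,\qquad
 |\Gamma|=\begin{cases}
 2\pi R&\text{if $\Gamma$ is the outer boundary of $\Om$},\\
 2\pi r&\text{if $\Gamma$ is the boundary of a hole},
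 \end{cases}
\end{equation}
and impose the Robin condition on the corresponding circle of $\pa\A_{r,R}$ and the Neumann
condition on the other one. By the isoperimetric inequality, $r=0$ occurs only when $\Om$ is a disk.
We exclude this trivial case, as well as that of a ball in higher dimensions. The reverse
Faber-Krahn inequality states that
\begin{equation}\label{eq:RFK}
 \la_1(\Om)\le\la_1(\A_{r,R}).
\end{equation}
For the outer boundary and $h>0$, it is due to \textsc{Payne \& Weinberger} \cite{PW}, and for a
Dirichlet hole, to \textsc{Hersch} \cite{Hersch}. Negative parameters on the outer boundary were
treated by \textsc{Freitas \& Krej\v{c}i\v{r}\'ik} \cite{FK}. \textsc{Anoop, Bobkov, \& Ghosh}
\cite[Theorems~3.1, 3.2]{ABG} proved \eqref{eq:RFK} for both components and all $h$. By means of the
effectless cut, they deduced from it an inequality for two Robin conditions of the same sign.
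Versions in higher dimensions, under convexity assumptions, can be found in
\cite{AG,ABGP,DPP,PPT}. See also \cite{Bucur} for the comparison with a ball of equal perimeter when
$h<0$. The same circle of ideas includes \textsc{P\'olya}'s bounds \cite{Polya} for convex domains
with the Dirichlet condition on the whole boundary:
\begin{equation}\label{eq:Polya}
 \la_1(\Om)\le\frac{\pi^2}{4}\frac{|\pa\Om|^2}{|\Om|^2},\qquad
 \int_0^\infty Q_\Om\dd t\ge\frac{|\Om|^3}{3|\pa\Om|^2}.
\end{equation}

The classical Faber-Krahn inequality has had a parabolic form since the 1970s: at fixed volume, the
ball maximizes the Dirichlet heat content at every time \cite{Bandle,BLL}. To our knowledge, no such
form of \eqref{eq:RFK} or \eqref{eq:Polya} is available. These inequalities are proved by inserting
functions of the distance to $\Gamma$ into a variational principle. The argument extends to the
Laplace transform of $Q_\Om$, but an inequality between Laplace transforms does not imply one
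between the functions. The closest all-time results that we know are of two kinds. \textsc{Li}
\cite{Li} proved that the concentric position minimizes the Dirichlet heat content among domains
bounded by two spheres of given radii. Lower bounds in terms of the distance to the boundary go back
to \textsc{van den Berg \& Davies} \cite{BD}, and for mean convex domains \textsc{Savo} \cite{Savo}
obtained
\begin{equation}\label{eq:Savo}
 Q_\Om(t)\ge|\Om|-2|\pa\Om|\sqrt{t/\pi}.
\end{equation}
This bound is sharp as $t\to0$, but it is void for large $t$.

\subsection{Main results}
Our main theorem gives the parabolic form of \eqref{eq:RFK} in all cases. No convexity is assumed,
and the number of insulated holes is arbitrary.

\begin{theorem}[Parabolic reverse Faber-Krahn inequality]\label{thm:main}
Let $\Om\subset\R^2$ be a bounded Lipschitz domain, let $\Gamma$ be a component of $\pa\Om$, and let
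$0\ne h\in\R\cup\{+\infty\}$. Let $R>r>0$ satisfy \eqref{eq:constraints}. Then
\begin{equation}\label{eq:main}
 Q_\Om(t)\ge Q_{\A_{r,R}}(t)\quad\text{for all }t>0.
\end{equation}
If $\Om$ is not a translate of $\A_{r,R}$, then \eqref{eq:main} is strict for every $t>0$, and
\eqref{eq:RFK} is strict as well.
\end{theorem}

By \eqref{eq:limit}, the inequality \eqref{eq:RFK} is the limit of \eqref{eq:main} as $t\to\infty$.
The last assertion confirms the equality case in \eqref{eq:RFK} anticipated in
\cite[Section~5]{ABG}. In probabilistic terms, \eqref{eq:main} reads as follows.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main} with $h>0$, we have
$\E f(T_\Om)\ge\E f(T_{\A_{r,R}})$ for every nondecreasing $f\ge0$. In particular, the annulus
minimizes the torsional rigidity and every positive moment of the lifetime.
\end{corollary}

The method also applies in higher dimensions.

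\begin{theorem}[Parabolic P\'olya inequality]\label{thm:Polya}
Let $\Gamma=\pa\Om$ and $0\ne h\in\R\cup\{+\infty\}$. Assume that $\Om\subset\R^N$ is convex, or is of
class $C^2$ with nonnegative mean curvature, or is planar and at most doubly connected. Let $I$ be an
interval of length $2|\Om|/|\pa\Om|$, with the Robin parameter $h$ at both ends. Then
$Q_\Om(t)/|\Om|\ge Q_I(t)/|I|$ for all $t>0$. For $h=+\infty$, this means that
\begin{equation}\label{eq:parPolya}
 Q_\Om(t)\ge\frac{8|\Om|}{\pi^2}\sum_{j=1,3,5,\dots}\frac1{j^2}
 \exp\Big(-\frac{\pi^2j^2|\pa\Om|^2}{4|\Om|^2}\,t\Big).
\end{equation}
\end{theorem}

The inequality \eqref{eq:parPolya} implies both bounds in \eqref{eq:Polya}, as well as
\eqref{eq:Savo}. For each $t$, it is asymptotically sharp on the boxes $(0,1)\times(0,L)^{N-1}$ as
$L\to\infty$.

\begin{theorem}\label{thm:shell}
Let $N\ge2$, let $\Gamma=\pa K$ for a convex body $K$, and let $|\A_{r,R}|=|\Om|$. Then
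\eqref{eq:main} holds in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $K$ is a hole of $\Om$ with mean width $2r$, and $0<h\le+\infty$;
\item $\Om\subset K$, $|\pa K|=|\pa B_R|$, and $h<0$.
\end{enumerate}
\end{theorem}

Let us describe the proofs. We compare $\Om$ with a weighted interval. For each depth $x$, there is a
function $G(x,\cdot)$ of the spectral parameter which, on the interval, turns the constant $1$ into
the indicator of the points deeper than $x$. In $\Om$, the function $G(x,H)1$ is a wave emitted by
$\Gamma$. It equals $1$ ahead of its front, but it may leave a wake behind. Hence its squared norm
exceeds that of the model wave by some $W(x)\ge0$. We express $Q_\Om-Q_{\A_{r,R}}$ exactly as an
integral of $W$ against a kernel depending only on the model, plus a nonnegative remainder.

The kernel is nonnegative in all the cases above except one, namely the Payne-Weinberger case of an
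absorbing outer boundary. There it becomes negative near $\Gamma$ at large times. To handle this case,
we show that a wake created near $\Gamma$ must persist at greater depths, where the kernel is
positive.

Several ingredients have well-known antecedents. The use of finite propagation speed for functions of
the Laplacian goes back to \textsc{Cheeger, Gromov, \& Taylor} \cite{CGT}. Waves that reproduce the
indicator of their domain of influence come from inverse problems, see \textsc{Sondhi \& Gopinath}
\cite{SG} and \textsc{Belishev} \cite{Belishev}. Our remainder is analogous to the error of a
band-limited minorant of the Gaussian, cf.\ \cite{CLV}. The change of variable in
Lemma~\ref{lem:tail} is the one from \cite{PW}.

Section~\ref{sec:aux} is devoted to the one-dimensional model. In Section~\ref{sec:waves}, we derive
the comparison formula and treat the cases with a nonnegative kernel. The proof of
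Theorem~\ref{thm:main} is completed in Section~\ref{sec:NR}. Section~\ref{sec:remarks} lists what
remains open.

\section{Auxiliary facts for annuli}\label{sec:aux}

We write $\widehat f(s)=\int_0^\infty e^{-st}f(t)\dd t$. A function on a half-line $(s_*,\infty)$ is
\emph{completely monotone} (CM) if it is the Laplace transform of a nonnegative measure on
$[0,\infty)$. Sums, products, and finite pointwise limits of CM functions are CM. A continuous
function whose Laplace transform is CM is nonnegative. See \cite[Chapter~1]{SSV}.

\subsection{The one-dimensional model}
Let $a$ be a smooth positive function on $[0,w]$. Let $H_av=-(av')'/a$ act in $L^2((0,w),a\dd x)$
with the boundary conditions $v(0)=v'(0)/h$ and $v'(w)=0$. Its eigenvalues
$\la_1<\la_2<\cdots$ are nonzero, $\la_1$ has the sign of $h$, and $\la_2>0$. Let $\mu_a$ be the
spectral measure of $1$, and let $Q_a(t)=\int e^{-t\la}\dd\mu_a$. The annuli in
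Theorem~\ref{thm:main} correspond to
\begin{equation}\label{eq:weights}
 w=R-r,\qquad a(x)=2\pi(r+x)\ \text{ (inner $\Gamma$)},\qquad
 a(x)=2\pi(R-x)\ \text{ (outer $\Gamma$)}.
\end{equation}
For these weights, $Q_a=Q_{\A_{r,R}}$ and $\la_1=\la_1(\A_{r,R})$.

Define $F(x,s)$, $Z(x,s)$ and $\varphi(x,\la)$, $G(x,\la)$ by
\begin{align}
 F'&=-sZ,& (aZ)'&=-aF,& F(w)&=1,& Z(w)&=0,\label{eq:FZ}\\
 \varphi'&=G/a,& G'&=-\la a\varphi,& \varphi(0)&=\frac1{ha(0)},& G(0)&=1,\label{eq:G}
\end{align}
where the prime stands for $\pa_x$. Put
\[
 D(s)=F(0,s)+\frac shZ(0,s),\qquad
 \Xi(x,s)=4FZ+2\frac{a'}aZ^2,\qquad
 Y(x,\la,s)=FG-\la aZ\varphi .
\]

\begin{lemma}\label{lem:identity}
For $x\in[0,w]$ and $\la+s\ne0$, we have $Y'=-(\la+s)ZG$ and
\begin{equation}\label{eq:identity}
 \frac{Y(x,\la,s)^2}{\la+s}+Z(x,s)^2G(x,\la)^2
 =\int_x^w\Xi(y,s)G(y,\la)^2\dd y+\frac{G(w,\la)^2}{\la+s}.
\end{equation}
Moreover, the zeros of $G(w,\cdot)$ are the $\la_j$, and $G(x,H_a)1=\mathbf 1_{(x,w)}$.
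\end{lemma}

\begin{proof}
The formula for $Y'$ follows from \eqref{eq:FZ} and \eqref{eq:G}. The derivative of the left-hand side
of \eqref{eq:identity} is therefore
\[
 -2ZG(FG-\la aZ\varphi)-2Z\Big(F+\frac{a'}aZ\Big)G^2-2\la aZ^2\varphi G=-\Xi G^2,
\]
and the two sides agree at $x=w$. Since $\varphi$ satisfies the boundary condition at $0$, it is an
eigenfunction exactly when $G(w,\la)=0$. Finally,
\[
 \int_x^w\varphi(y,\la_j)a\dd y=\frac{G(x,\la_j)}{\la_j}=G(x,\la_j)\int_0^w\varphi(y,\la_j)a\dd y,
\]
so that $\mathbf 1_{(x,w)}$ and $G(x,H_a)1$ have the same Fourier coefficients.
\end{proof}

The functions $D$, $F$, $Z$ are entire in $s$ of order at most $1/2$. For $x<w$, their zeros are real
and simple by the Sturm-Liouville theory. Hadamard's theorem gives
\begin{equation}\label{eq:products}
 D(s)=\prod_{j\ge1}\Big(1+\frac s{\la_j}\Big),\qquad
 F(x,s)=\prod_{j\ge1}\Big(1+\frac s{\eta_j}\Big).
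\end{equation}
Here $\eta_j=\eta_j(x)>0$ are the eigenvalues on $(x,w)$ with the Dirichlet condition at $x$ and the
Neumann condition at $w$. The minimax principle yields $\eta_j\ge\la_j$.

Let $S$ be a sum of independent exponential random variables with rates $\la_j-\la_1$, $j\ge2$, each
rate being used twice. Then $\E S<\infty$, and $\mathbb P(S<t)>0$ for every $t>0$. By
\eqref{eq:products}, there is $C_0>0$ such that
\begin{equation}\label{eq:S}
 \frac1{D(s)^2}=\frac{C_0}{\sigma^2}\,\E e^{-\sigma S},\qquad \sigma:=s+\la_1>0 .
\end{equation}
Consequently, $D(s)^{-2}(s+\la)^{-1}$ is the Laplace transform of
\begin{equation}\label{eq:k}
 k_\la(t)=C_0e^{-\la_1t}\,\E\chi_{\la-\la_1}(t-S),\qquad\text{where}\quad
 \chi_\kappa(y):=\int_0^\infty e^{-\kappa t}(y-t)_+\dd t .
\end{equation}
For every real $\la$, we see that
\begin{equation}\label{eq:kpos}
 k_\la(t)>0\ \text{ for }t>0,\qquad e^{\la_1t}k_\la(t)\to+\infty\ \text{ as }t\to\infty.
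\end{equation}

\begin{lemma}\label{lem:CM}
For $x\in[0,w)$, the functions $F(x,\cdot)/|D|$ and $Z(x,\cdot)/|D|$ are CM on $(-\la_1,\infty)$. So is
$\Xi(x,\cdot)/D^2$, provided that
\begin{equation}\label{eq:good}
 a'\ge0\ \text{ on }[0,w],\qquad\text{or}\qquad
 h<0\ \text{ and }\ -a'(x)\int_x^wa\dd y\le2a(x)^2\ \text{ on }[0,w].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:products}, $F/|D|$ is the product of the CM factors
$\frac{|\la_j|}{\eta_j}\big(1+\frac{\eta_j-\la_j}{s+\la_j}\big)$. Since $aZ=\int_x^waF\dd y$, the
function $Z/|D|$ is CM too. This proves the claim for $\Xi$ at the points where $a'\ge0$.

Let $h<0$ and $a'(x)<0$. Then $D<0$ on $(-\la_1,\infty)$, and hence
\[
 \frac{sZ(0,s)}{|D(s)|}=|h|\Big(1+\frac{F(0,s)}{|D(s)|}\Big)
\]
is CM. The function $v=aZ$ solves $a(v'/a)'=sv$. Thus the zeros of $Z(y,\cdot)$ are the negatives of
the Dirichlet eigenvalues of $v\mapsto-a(v'/a)'$ on $(y,w)$, and these eigenvalues increase with $y$.
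As $Z(y,0)>0$, the product argument shows that $Z(y,s)/Z(0,s)$ is CM. Therefore $sZ(y,s)/|D|$ is CM
for every $y$. With $c=a(x)^{-1}\int_x^wa\dd y$, it follows that
\[
 \frac{cF-Z}{|D|}(x,s)=\frac1{a(x)}\int_x^wa(y)\int_x^y\frac{sZ(y',s)}{|D(s)|}\dd y'\dd y
\]
is CM. It remains to write
$\Xi=2Z\big[(2+\frac{a'}ac)F+\frac{|a'|}a(cF-Z)\big]$ and to note that $2+\frac{a'}ac\ge0$ by
\eqref{eq:good}.
\end{proof}

\subsection{Estimates for planar annuli}\label{sec:planar}
When $a(x)=2\pi(R-x)$, we use the radius $\rho=R-x$ as the variable, keep the same letters for all
functions, and denote $\pa_\rho$ by a dot. Thus
\begin{equation}\label{eq:radial}
 \dot F=sZ,\quad \dot Z=F-\frac Z\rho,\quad F|_{\rho=r}=1,\quad Z|_{\rho=r}=0,\qquad
 \Xi=4FZ-\frac{2Z^2}\rho .
\end{equation}
These equations define $F$ and $Z$ for all $\rho\ge r$. The numbers $\eta_j=\eta_j(\rho)$ are the
radial eigenvalues of $\A_{r,\rho}$ with the Neumann condition inside and the Dirichlet condition
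outside. The function $v=\sqrt\rho\,Z$ satisfies
\begin{equation}\label{eq:v}
 \ddot v=\Big(s+\frac3{4\rho^2}\Big)v,\qquad \dot v+\frac v{2\rho}=\sqrt\rho\,F .
\end{equation}

\begin{lemma}\label{lem:bessel}
Fix $\rho>r$, and put $\ell=\rho-r$ and $c=(\rho^2-r^2)/(2\rho)$. The following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{b1} $\displaystyle\frac ZF(\rho,s)=\sum_{j\ge1}\frac{c_j}{s+\eta_j}$, where
$\displaystyle\frac2\rho\le c_j\le\frac2\ell$ and $\displaystyle\sum_{j\ge1}\frac{c_j}{\eta_j}=c$.
\item\label{b2} $\eta_j\ge3\eta_1$ and $\eta_j-\eta_1\ge\pi^2(j-1)^2/\ell^2$ for $j\ge2$, and
$\displaystyle\sum_{j\ge2}\frac{\eta_1}{\eta_j-\eta_1}\le\frac34$.
\item\label{b3} $(F/Z)^2(\rho,s)\le s+\eta_1$ for $s=\frac49\eta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b1} We work in $L^2((r,\rho),y\dd y)$. Let $F_j=F(\cdot,-\eta_j)$ and
$f=F(\cdot,s)/F(\rho,s)$. Green's formula gives
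$\langle f,F_j\rangle=\frac{\eta_j}{s+\eta_j}\langle1,F_j\rangle$. Moreover,
$\langle1,F_j\rangle=\rho Z(\rho,-\eta_j)$ and $\langle f,1\rangle=\rho\,(Z/F)(\rho,s)$. Parseval's
identity yields the expansion with
\[
 c_j=X_j/\|F_j\|^2,\qquad X_j:=\eta_j\rho Z(\rho,-\eta_j)^2 .
\]
Taking $s=0$, we get $\sum c_j/\eta_j=c$. For $s=-\eta_j$, the equations \eqref{eq:radial} imply
\[
 \pa_\rho\big[\rho^2(F^2+\eta_jZ^2)\big]=2\rho F^2,\qquad
 \pa_\rho\Big[\rho(F^2+\eta_jZ^2)-FZ-\frac{Z^2}{2\rho}\Big]=\frac{3Z^2}{2\rho^2},
\]
where $\eta_j$ is kept fixed. Integration gives $2\|F_j\|^2=\rho X_j-r^2$ and $X_j\ge r$. Hence
$c_j=2/(\rho-r^2/X_j)$ lies between $2/\rho$ and $2/\ell$.

\ref{b2} On $(0,1)$, the function $1-y^2$ has the Rayleigh quotient $5/2$ for the weight $1$, and $6$
for the weight $y$. Using it with the weight $r+\ell y$, we get $\eta_1\le6/\ell^2$. By \eqref{eq:v},
each $\eta_j$ is an eigenvalue of the form
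\[
 \int_r^\rho\Big(\dot v^2+\frac{3v^2}{4y^2}\Big)\dd y+\frac{v(\rho)^2}{2\rho},\qquad v(r)=0,
\]
in $L^2(r,\rho)$. This form dominates $\int\dot v^2$, so $\eta_j\ge\pi^2(j-\frac12)^2/\ell^2$. For
$j\ge2$, we obtain $\eta_j\ge3\eta_1$ and
\[
 \ell^2(\eta_j-\eta_1)\ge\pi^2j(j-1)-3.6\ge\max\{\pi^2(j-1)^2,\ 8j(j-1)\}.
\]
The last claim follows from $\frac68\sum_{j\ge2}\frac1{j(j-1)}=\frac34$.

\ref{b3} In the variable $\zeta=(y^2-r^2)/(\rho^2-r^2)\in(0,1)$, the Rayleigh quotient for $\eta_1$
becomes
\[
 c^{-2}\int_0^1(y/\rho)^2f_\zeta^2\dd\zeta\Big/\int_0^1f^2\dd\zeta .
\]
We have $(y/\rho)^2\ge\zeta$, with equality for the disk. Hence
$c^2\eta_1\ge j_{0,1}^2/4>13/9$, where $j_{0,1}=2.4048\ldots$ is the first zero of $J_0$. By
\ref{b1}, $Z/F\ge c\eta_1/(s+\eta_1)$ for $s\ge0$. For $s=\frac49\eta_1$, this gives
$(s+\eta_1)(Z/F)^2\ge\frac9{13}c^2\eta_1>1$.
\end{proof}

\section{Comparison formula and the Robin-Neumann case}\label{sec:waves}

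Let $d(z)$ be the distance from $z\in\Om$ to $\Gamma$, and let $l(x)=|\{z\in\Om:d(z)\le x\}|$. In this
section, $N\ge2$ is arbitrary, and the weight $a$ is assumed to satisfy
\begin{equation}\label{eq:admissible}
 \int_0^wa\dd x=|\Om|,\qquad l(x)\le\int_0^xa\dd y\ \text{ on }[0,w],\qquad
 \frac{a(0)-|\Gamma|}h\ge0 .
\end{equation}
We prove the following general statement.

\begin{theorem}\label{thm:general}
Let \eqref{eq:admissible} and \eqref{eq:good} hold. Then, for all $t>0$,
\begin{equation}\label{eq:general}
 Q_\Om(t)-Q_a(t)\ge\int k_\la(t)\,G(w,\la)^2\dd\mu(\la)\ge0 .
\end{equation}
\end{theorem}

\subsection{Waves emitted by the boundary}
Gronwall's lemma, applied to $\varphi'^2+\la\varphi^2$, shows that
\begin{equation}\label{eq:growth}
 G(x,\la)^2+(1+|\la|)\varphi(x,\la)^2\le C(1+|\la|/h^2)
\end{equation}
for $x\in[0,w]$ and $\la$ bounded from below. If $h$ is finite, then $1$ belongs to the form domains
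of $H$ and $H_a$, and
\begin{equation}\label{eq:moment}
 \int\la\dd\mu=h|\Gamma|,\qquad\int\la\dd\mu_a=ha(0).
\end{equation}
Thus, for every $h$, the right-hand side of \eqref{eq:growth} is integrable with respect to $\mu$ and
$\mu_a$. In particular, $G(x,H)1\in L^2(\Om)$, the function $\varphi(x,H)1$ belongs to the domain of
$\mathcal E$, and all the spectral integrals below converge absolutely.

\begin{lemma}\label{lem:speed}
For $x\in[0,w]$, we have $G(x,H)1=1$ and $\nabla\big(\varphi(x,H)1\big)=0$ a.e.\ in $\{d>x\}$.
\end{lemma}

\begin{proof}
Let $P_n$ be the projection onto the first $n$ eigenfunctions of $H$, and let
$v(x)=\varphi(x,H)P_n1-\varphi(x,0)$. By \eqref{eq:G}, $v$ solves a wave equation in which $x$ is the
time:
\[
 \int_\Om\Big(v''+\frac{a'}av'\Big)\zeta\dd z+\int_\Om\nabla v\cdot\nabla\zeta\dd z=0
 \quad\text{for all }\zeta\in H^1(\Om)\text{ with }\zeta|_\Gamma=0 .
\]
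Put $E_n(x)=\int_\Om(d-x)_+(v'^2+|\nabla v|^2)\dd z$. Taking $\zeta=(d-x)_+v'$ and using
$|\nabla d|\le1$, we obtain, for a.e.\ $x$,
\[
 E_n'=-\int_{\{d>x\}}\big(v'^2+|\nabla v|^2+2v'\,\nabla v\cdot\nabla d\big)\dd z
 -2\frac{a'}a\int_\Om(d-x)_+v'^2\dd z\le CE_n .
\]
Hence $E_n(x)\le CE_n(0)\le C\big(\|P_n1-1\|^2+h^{-2}\|\nabla P_n1\|^2\big)\to0$. On the other hand,
\eqref{eq:growth} implies that $av'\to G(x,H)1-1$ and $\nabla v\to\nabla(\varphi(x,H)1)$ in $L^2(\Om)$
as $n\to\infty$. The claim follows.
\end{proof}

Define
\[
 W(x)=\int G(x,\la)^2\dd(\mu-\mu_a)(\la),\qquad
 J(s)=\int\frac{G(w,\la)^2}{\la+s}\dd\mu(\la).
\]
The function $W$ is continuous on $[0,w]$ by \eqref{eq:growth}.

\begin{lemma}[Comparison formula]\label{lem:formula}
Let \eqref{eq:admissible} hold. Then $W\ge0$, and, for $s>-\min\{\la_1,\la_1(\Om)\}$,
\begin{equation}\label{eq:formula}
 D(s)^2\big(\widehat Q_\Om(s)-\widehat Q_a(s)\big)
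 =\int_0^w\Xi(x,s)W(x)\dd x+J(s)+\frac{a(0)-|\Gamma|}h\,Z(0,s)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:speed} and \ref{lem:identity}, together with \eqref{eq:admissible}, give
\[
 \int G(x,\la)^2\dd\mu=\|G(x,H)1\|^2\ge|\{d>x\}|\ge\int_x^wa\dd y=\int G(x,\la)^2\dd\mu_a .
\]
Next, $Y(0,\la,s)=D(s)-(\la+s)Z(0,s)/h$. Hence, at $x=0$, the left-hand side of \eqref{eq:identity}
equals
\[
 \frac{D(s)^2}{\la+s}+\frac{\la Z(0,s)^2}{h^2}+\text{(a term independent of $\la$)} .
\]
We integrate \eqref{eq:identity} against $\mu-\mu_a$. This measure has zero total mass, and
$G(w,\cdot)$ vanishes on the support of $\mu_a$. Using \eqref{eq:moment} when $h$ is finite, we arrive
at \eqref{eq:formula}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Divide \eqref{eq:formula} by $D^2$. By Lemma~\ref{lem:CM}, the first and the third terms on the right
become CM. By \eqref{eq:k}, the second term becomes the Laplace transform of
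$\int k_\la(t)G(w,\la)^2\dd\mu$. Therefore the continuous function
$Q_\Om-Q_a-\int k_\la G(w,\la)^2\dd\mu$ has a CM Laplace transform, and so it is nonnegative. \qed

\subsection{Parallel sets and the proofs of Theorems~\ref{thm:Polya} and \ref{thm:shell}}
\label{sec:parallel}
By the coarea formula, $l$ is absolutely continuous, and $l'(x)$ is the surface measure of
$\Om\cap\{d=x\}$ for a.e.\ $x$. In the plane, we use the inequalities of \textsc{Sz.-Nagy}
\cite{Nagy}, see also \cite[Lemma~3.4]{ABG}. Consider a Jordan curve of length $L$ and the points at
distance $x$ from it. For a.e.\ $x$, those outside the curve form a set of length at most
$L+2\pi x$. For a.e.\ $x$ below the inradius, those inside form a set of length at most $L-2\pi x$.

In the setting of Theorem~\ref{thm:main}, the weights \eqref{eq:weights} thus satisfy
\begin{equation}\label{eq:nagy}
 l'\le a\ \text{ a.e.\ in }(0,w),\qquad a(0)=|\Gamma|,\qquad\int_0^wa\dd x=|\Om| .
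\end{equation}
In particular, \eqref{eq:admissible} holds. The condition \eqref{eq:good} holds if $\Gamma$ is the
boundary of a hole. It also holds if $\Gamma$ is the outer boundary and $h<0$. In these cases, we
have therefore proved \eqref{eq:general}, and hence \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{thm:Polya}]
In each case, $l'\le|\pa\Om|$ a.e. For convex domains, this is the monotonicity of the perimeter
under inclusion. For mean convex domains, the Jacobian $\prod_i(1-x\kappa_i)$ of the inner normal map
is at most $1$ up to the cut locus, by the arithmetic-geometric mean inequality. For planar domains,
we add up the inequalities of Sz.-Nagy. It remains to apply Theorem~\ref{thm:general} with
$a\equiv|\pa\Om|$ and $w=|\Om|/|\pa\Om|$, and to reflect the model interval about $x=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Let $w=R-r$. We use standard facts from \cite[Chapters~4 and 7]{Schneider}.

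(i) Take $a(x)=|\pa B_{r+x}|$. By the Alexandrov-Fenchel inequalities, no quermassintegral of $K$
exceeds that of $B_r$. Steiner's formula then gives $|\pa(K+B_x)|\le a(x)$ for $x>0$, and
$|\Gamma|\le a(0)$. Thus \eqref{eq:admissible} holds, and $a'>0$.

(ii) Take $a(x)=|\pa B_{R-x}|$. The inner parallel body $K_{-x}$ satisfies $K_{-x}+B_x\subset K$. The
Brunn-Minkowski inequality for the surface area gives $|\pa K_{-x}|\le a(x)$. Thus
\eqref{eq:admissible} holds, and $-a'\int_x^wa\dd y\le\frac{N-1}Na^2$.

In both cases, Theorem~\ref{thm:general} applies.
\end{proof}

\section{Neumann-Robin case}\label{sec:NR}

In the first three subsections, $N=2$, $\Gamma$ is the outer boundary, $0<h\le+\infty$, and
$a(x)=2\pi(R-x)$. Both $H$ and $H_a$ are then positive definite. We fix
\[
 s_0=\frac49\la_1,\qquad\tau=\frac1{2s_0}=\frac9{8\la_1}.
\]

\subsection{Persistence of the wake}
We first bound $W(x)$ by the values of $W$ at greater depths and by the remainder $J$.

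\begin{lemma}\label{lem:tail}
For $s>0$ and $x\in[0,w)$, we have
\[
 Z(x,s)^2W(x)\le\int_x^w\Xi(y,s)W(y)\dd y+J(s).
\]
\end{lemma}

\begin{proof}
In view of \eqref{eq:identity}, we need to show that
\begin{equation}\label{eq:M}
 \int\frac{Y(x,\la,s)^2}{\la+s}\dd\mu\ \ge\ M:=\int\frac{Y(x,\la,s)^2}{\la+s}\dd\mu_a .
\end{equation}
Let $g(y)=0$ for $y\le x$, and $g(y)=\int_x^yZ(y',s)\dd y'$ for $y>x$. By Lemma~\ref{lem:identity} and
the equalities $Y(w,\la_j,s)=0$,
\[
 g=\int_x^wZ(y,s)\,G(y,H_a)1\dd y=\frac{Y(x,H_a,s)}{H_a+s}\,1 .
\]
Moreover, \eqref{eq:FZ} shows that $-(ag')'/a+sg$ equals the constant $F(x,s)$ on $(x,w)$, and that
$g'(w)=0$. Consequently,
\begin{equation}\label{eq:M2}
 M=\int_0^w(g'^2+sg^2)a\dd y=F(x,s)\int_0^wga\dd y>0 .
\end{equation}

We now transplant $g$ to $\Om$. Let $L(y)=\int_0^y2\pi(R-y')\dd y'$ on $[0,R]$, and let
$\vartheta=L^{-1}\circ l$ on $[0,\sup d]\subset[0,R]$. Since $l'(y)\le2\pi(R-y)$, we have
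$\vartheta(y)\le\min\{y,w\}$, and hence
\[
 0\le\vartheta'(y)\le\frac{R-y}{R-\vartheta(y)}\le1 .
\]
The function $\xi=\vartheta\circ d$ thus satisfies $\xi\le d$ and $|\nabla\xi|\le1$. By construction,
it maps the Lebesgue measure on $\Om$ to the measure $a\dd y$ on $(0,w)$. Put $v=g\circ\xi$. Then $v$
vanishes on $\Gamma$ and in $\{d\le x\}$, and \eqref{eq:M2} yields
\[
 \mathcal E(v,v)+s\|v\|^2\le M,\qquad F(x,s)\int_\Om v\dd z=M .
\]
Let $e_j$ be orthonormal eigenfunctions of $H$ with eigenvalues $\la_j(\Om)$. By
Lemma~\ref{lem:speed},
\begin{align*}
 \sum_jY(x,\la_j(\Om),s)\langle1,e_j\rangle\langle v,e_j\rangle
 &=F(x,s)\langle G(x,H)1,v\rangle-a(x)Z(x,s)\,\mathcal E(\varphi(x,H)1,v)\\
 &=F(x,s)\int_\Om v\dd z=M .
\end{align*}
The Cauchy-Schwarz inequality gives
$M^2\le\big(\mathcal E(v,v)+s\|v\|^2\big)\int\frac{Y^2}{\la+s}\dd\mu$, and \eqref{eq:M} follows.
\end{proof}

\subsection{The kernel at infinite time}
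From now on, we use the variable $\rho$ of Section~\ref{sec:planar}. At large times, the kernel in
\eqref{eq:formula} is governed by the double pole of $D^{-2}$ at $-\la_1$, that is, by
$\Xi(\cdot,-\la_1)$. This function may be negative near $\rho=R$. Nevertheless, the following
estimate holds.

\begin{lemma}\label{lem:infinite}
We have $\displaystyle\int_r^R\Xi(\rho,-\la_1)W(\rho)\dd\rho\ge-J(s_0)$.
\end{lemma}

\begin{proof}
In this proof, the subscripts $0$ and $1$ on functions refer to $s=s_0$ and $s=-\la_1$, respectively.
Put $\alpha=s_0+\la_1$. Let $R_*$ be the first zero of the Bessel solution $F_1$ in $(r,\infty)$. Since
$F_1$ is the first eigenfunction of $H_a$, we have $R_*\ge R$. Moreover, $\eta_1(R_*)=\la_1$, and
$Z_0,Z_1>0$ on $(r,R_*]$. On this interval, define
\[
 v_i=\sqrt\rho\,Z_i,\qquad g_i=\frac{\dot v_i}{v_i}=\frac{F_i}{Z_i}-\frac1{2\rho},\qquad
 \omega=g_0-g_1,\qquad
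 \psi=\Big(\frac{Z_1}{Z_0}\Big)^2\Big(1-\frac{\omega^2}\alpha\Big).
\]

We claim that $\psi$ is nonnegative and nonincreasing, with $\psi(r+)=1$. By \eqref{eq:v}, each $g_i$
solves $\dot g=s+\frac3{4\rho^2}-g^2$, so $\dot g_i<0$ near $r$. At a first zero of $\dot g_i$, we would
have $\ddot g_i=-\frac3{2\rho^3}<0$, which is impossible. Hence $v_0v_1$ is log-concave. The Wronskian
identity gives
\[
 \omega(\rho)=\alpha\int_0^{\rho-r}\frac{(v_0v_1)(\rho-y)}{(v_0v_1)(\rho)}\dd y .
\]
Therefore $\omega$ is positive and increasing, and $\omega(r+)=0$. At $R_*$, we have
$\omega=F_0/Z_0$, so Lemma~\ref{lem:bessel}\,\ref{b3} gives $\omega^2\le\alpha$ on $(r,R_*]$. Finally,
$Z_1/Z_0$ tends to $1$ as $\rho\to r$ and has the logarithmic derivative $-\omega$. The claim follows.

Using $\dot\omega=\alpha-\omega(g_0+g_1)$, we compute
\[
 \dot\psi=\Big(\frac{Z_1}{Z_0}\Big)^2\Big(-4\omega+\frac{4g_0\omega^2}\alpha\Big)
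 =4g_1\Big(\frac{Z_1}{Z_0}\Big)^2-4g_0\psi .
\]
Since $\Xi_i=4g_iZ_i^2$, this means that $\Xi_1=\psi\,\Xi_0+\dot\psi Z_0^2$. Put
$U(\rho)=J(s_0)+\int_r^\rho\Xi_0W$. Lemma~\ref{lem:tail} states that $0\le Z_0^2W\le U$. As
$\dot\psi\le0$, we obtain $\Xi_1W\ge\psi\dot U+\dot\psi U$. Hence
\[
 \int_r^R\Xi_1W\dd\rho\ge\psi(R)U(R)-J(s_0)\ge-J(s_0).\qedhere
\]
\end{proof}

\subsection{The kernel at finite times}
We show that, at every time, the kernel dominates a delayed copy of its limiting profile.

\begin{lemma}\label{lem:finite}
For every $\rho\in(r,R)$, the function
\begin{equation}\label{eq:delayed}
 s\mapsto\frac{\Xi(\rho,s)-e^{-\tau(s+\la_1)}\,\Xi(\rho,-\la_1)}{D(s)^2}
\end{equation}
is CM on $(-\la_1,\infty)$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:bessel}. All Laplace transforms in this proof are taken in the
variable $\sigma=s+\la_1>0$. Put $\kappa_j=\eta_j-\la_1$ and $\delta=\kappa_1\ge0$.

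\emph{Step 1: factorization.} By \eqref{eq:products}, the function
\[
 \Pi=\frac\sigma{\sigma+\delta}\,\frac FD
 =\frac{\la_1}{\eta_1}\prod_{j\ge2}\frac{1+s/\eta_j}{1+s/\la_j}
\]
is CM. By Lemma~\ref{lem:bessel}\,\ref{b1}, $(1+\delta/\sigma)Z/F$ is the Laplace transform of
$n(t)=n_\infty+m(t)$, where
\[
 n_\infty=c_1+\delta b,\qquad b=\sum_{j\ge2}\frac{c_j}{\kappa_j},\qquad
 m(t)=\sum_{j\ge2}c_j\Big(1-\frac\delta{\kappa_j}\Big)e^{-\kappa_jt}\ge0 .
\]
Thus $F/D=(1+\delta/\sigma)\Pi$ and $Z/D=\widehat n\,\Pi$. It follows that
\[
 \frac\Xi{D^2}=\Pi^2\,\widehat\Theta,\qquad\text{where}\quad
 \Theta(t)=4n(t)+4\delta\int_0^tn-\frac2\rho(n*n)(t).
\]
As in \eqref{eq:S}, we have
\[
 \frac1{\Pi^2D^2}=\frac{(\sigma+\delta)^2}{\sigma^2F^2}=\frac{C_\rho}{\sigma^2}\,\E e^{-\sigma S_\rho}.
\]
Here $C_\rho>0$, and $S_\rho$ is a sum of independent exponential variables with
$\E S_\rho=2\sum_{j\ge2}1/\kappa_j$. Computing $\lim_{\sigma\to0}\sigma^2\widehat\Theta$ in two ways,
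we find
\[
 C_\rho\,\Xi(\rho,-\la_1)=4\delta n_\infty-\frac{2n_\infty^2}\rho=-\frac{2n_\infty}\rho\,\gamma,
 \qquad\gamma:=c_1-\delta(2\rho-b).
\]
Therefore \eqref{eq:delayed} is the product of $\Pi^2$ and the Laplace transform of
\[
 \Theta_*(t)=\Theta(t)+\frac{2n_\infty}\rho\,\gamma\,\E(t-\tau-S_\rho)_+ .
\]
It suffices to prove that $\Theta_*\ge0$.

\emph{Step 2: the higher modes.} We have $\int_0^\infty m\le b$. Since $\kappa_j\ge\eta_j-\eta_1$,
Lemma~\ref{lem:bessel} gives
\[
 m(t)\le\frac2\ell\sum_{i\ge1}e^{-\pi^2i^2t/\ell^2}\le\frac1{\sqrt{\pi t}} .
\]
Hence $m*m\le1$, and $n*n\le n_\infty^2t+2n_\infty b+1$. Using also
$n\ge n_\infty\ge c_1\ge2/\rho$, we obtain
$\Theta(t)\ge\frac{2n_\infty}\rho\big(\frac32\rho-2b-\gamma t\big)$. That is,
\begin{equation}\label{eq:Theta}
 \Theta_*(t)\ge\frac{2n_\infty}\rho\Big(\frac32\rho-2b-\gamma\,\E\min\{t,\tau+S_\rho\}\Big).
\end{equation}

\emph{Step 3: the constants.} By Lemma~\ref{lem:bessel}\,\ref{b2}, $\kappa_j\ge\frac23\eta_j$ for
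$j\ge2$. Hence $b\le\frac32(c-c_1/\eta_1)$. As $c\le\rho/2$, this yields
\begin{equation}\label{eq:slack}
 \frac32\rho-2b\ge\frac{3c_1}{\eta_1}.
\end{equation}
If $\gamma\le0$, then $\Theta_*\ge0$ follows at once. Let $\gamma>0$. The inequality \eqref{eq:slack}
implies $2\rho-b\ge4c_1/\eta_1$, so that $\gamma\le c_1(1-4\delta/\eta_1)$. Thus $\gamma\le c_1$ and
$\delta<\eta_1/4$. The latter means that $\la_1>\frac34\eta_1$, whence $\tau<\frac3{2\eta_1}$.
Lemma~\ref{lem:bessel}\,\ref{b2} also gives $\E S_\rho\le\frac3{2\eta_1}$. Consequently,
$\gamma(\tau+\E S_\rho)\le3c_1/\eta_1$, and $\Theta_*\ge0$ by \eqref{eq:Theta} and \eqref{eq:slack}.
\end{proof}

The delay $\tau$ is chosen so that the loss $J(s_0)$ in Lemma~\ref{lem:infinite} is absorbed by the
remainder in \eqref{eq:formula}.

\begin{lemma}\label{lem:outer}
For all $t>0$, we have
\[
 Q_\Om(t)-Q_a(t)\ge\int\frac{\min\{\la,\la_1\}}{\la+s_0}\,k_\la(t)\,G(w,\la)^2\dd\mu(\la).
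\]
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $e^{-\tau(s+\la_1)}D(s)^{-2}$ is the Laplace transform, in the variable $s$, of
\[
 \beta(t)=C_0e^{-\la_1t}\,\E(t-S-\tau)_+\ge0 .
\]
Lemmas~\ref{lem:formula} and \ref{lem:finite} show that the function
\[
 Q_\Om(t)-Q_a(t)-\beta(t)\int_r^R\Xi(\rho,-\la_1)W\dd\rho-\int k_\la(t)G(w,\la)^2\dd\mu
\]
has a CM Laplace transform. Hence it is nonnegative, and Lemma~\ref{lem:infinite} gives
\begin{equation}\label{eq:almost}
 Q_\Om(t)-Q_a(t)\ge\int\Big(k_\la(t)-\frac{\beta(t)}{\la+s_0}\Big)G(w,\la)^2\dd\mu .
\end{equation}
Let $\kappa=(\la-\la_1)_+$ and $y>0$. The elementary inequality $e^{-q}-1+q\ge q^2/(2+q)$, $q\ge0$,
implies $\chi_{\la-\la_1}(y)\ge\chi_\kappa(y)\ge y^2/(2+\kappa y)$. Therefore
\[
 y-(\kappa+s_0)\chi_{\la-\la_1}(y)\le\frac{y(2-s_0y)}{2+\kappa y}\le\frac1{2s_0}=\tau .
\]
Thus $(y-\tau)_+\le(\kappa+s_0)\chi_{\la-\la_1}(y)$ for all real $y$. Taking $y=t-S$ and averaging, we
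get $\beta\le(\kappa+s_0)k_\la$. It remains to insert this into \eqref{eq:almost} and to note that
$\la-\kappa=\min\{\la,\la_1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let now $\Gamma$ and $h$ be arbitrary, and let $a$ be given by \eqref{eq:weights}.
Section~\ref{sec:parallel} and Lemma~\ref{lem:outer} show that, in every case,
\[
 Q_\Om(t)-Q_{\A_{r,R}}(t)\ge\int\theta(\la)\,k_\la(t)\,G(w,\la)^2\dd\mu(\la),
\]
where $\theta>0$ on the spectrum of $H$. This proves \eqref{eq:main}.

Suppose that $G(w,H)1\ne0$. By \eqref{eq:kpos}, the inequality \eqref{eq:main} is then strict for all
$t>0$, and $e^{\la_1t}Q_\Om(t)\to+\infty$. Since $Q_\Om(t)\le|\Om|e^{-\la_1(\Om)t}$, we also get
$\la_1(\Om)<\la_1=\la_1(\A_{r,R})$.

It remains to show that $G(w,H)1=0$ forces $\Om$ to be a translate of $\A_{r,R}$. In this case, the
atom $\la_1(\Om)$ of $\mu$ is a zero of $G(w,\cdot)$, so $\la_1(\Om)\ge\la_1$. Lemma~\ref{lem:speed}
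gives $d\le w$ in $\Om$, and then \eqref{eq:nagy} gives $l'=a$ a.e.\ in $(0,w)$. Let
$f=F(\cdot,-\la_1)$, regarded as a function of $x$. By the coarea formula, the Rayleigh quotient of
$f\circ d$ equals $\la_1$. Hence $f\circ d$ is a first eigenfunction of $H$, and it is smooth in $\Om$.

Since $f'=\la_1Z\ne0$ on $[0,w)$, the function $d$ is smooth in $\{d<w\}$. The equations for $f$ and
$f\circ d$ then give $\Delta d=a'(d)/a(d)$ there. Put $\varrho=r+d$ if $\Gamma$ is the boundary of a
hole, and $\varrho=R-d$ otherwise. Then $|\nabla\varrho|=1$ and $\Delta\varrho=1/\varrho$. In the
plane, these equations imply that the Hessian of $\varrho^2/2$ is the identity. Consequently,
$\varrho=|z-z_0|$ for some $z_0$, in a connected one-sided neighborhood of $\Gamma$. Thus $\Gamma$ is
a circle centered at $z_0$. As $d\le w$, we obtain $\Om\subset z_0+\A_{r,R}$. The two Lipschitz
domains have the same area, and so they coincide. \qed

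\section{Final remarks}\label{sec:remarks}

\begin{enumerate}
\item We have not proved a parabolic form of the Robin-Robin inequality \cite[Theorem~1.2]{ABG}. For
equal parameters, Theorem~\ref{thm:Polya} gives a comparison with an interval rather than with the
annulus.

The latter comparison cannot follow from the lengths of parallel sets alone. Indeed, take $\A_{r,R}$
with the Dirichlet condition on both circles. Cut it along the critical circle of its torsion
function, whose radius $\rho_0$ satisfies
\[
 \rho_0^2=\frac{R^2-r^2}{2\log(R/r)}<\Big(\frac{r+R}2\Big)^2,
\]
and insulate both sides of the cut. This does not affect the lengths of the parallel sets. By the
variational characterization of $\widehat Q(s)$, the cut leaves $\widehat Q(s)$ unchanged exactly when
the Dirichlet solution of $-\Delta v+sv=1$ in $\A_{r,R}$ is critical at $\rho_0$. This is so for $s=0$.
It fails for large $s$, because the critical radius tends to $(r+R)/2$. Hence the difference of the
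two heat contents has zero integral and does not vanish identically. The cut therefore
\emph{decreases} the heat content at some times.

\item For $N\ge3$, we do not know whether Theorem~\ref{thm:shell}\,(ii) remains true for $h>0$. The
formula \eqref{eq:formula} is available in every dimension, but the constants in
Lemmas~\ref{lem:infinite} and \ref{lem:finite} are specific to the plane.

\item The proof of Theorem~\ref{thm:general} uses the geometry only through $|\nabla d|\le1$ and
\eqref{eq:admissible}. It applies without change to compact Riemannian manifolds with boundary. In
particular, Theorem~\ref{thm:Polya} holds when the Ricci curvature and the mean curvature of the
boundary are nonnegative, since the parallel hypersurfaces then have area at most $|\pa\Om|$.
\end{enumerate}

\end{document}
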